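\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,microtype}
\usepackage[margin=0.95in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
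\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathfrak M}
\newcommand{\bT}{\mathbb T}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\inc}{\operatorname{in}}
\title[Integral mirror symmetry for smooth cluster varieties]
{Integral mirror symmetry\\for smooth cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove mirror symmetry in complex $K$-theory, torsion included, for
every smooth mirror pair of full-rank cluster varieties with a reddening
sequence. The exchange matrix may be skew-symmetrizable, and no cover by
simpler cluster varieties is required. In even dimension the isomorphism
is a Fourier--Mukai transform. Its kernel is the Koszul operator of the
almost commuting matrices by which the quantum cluster algebra acts at a
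root of unity close to $1$. The main step is a bound for these matrices
that is uniform in the order of the root. We also give a mirror pair
whose integral cohomology groups, and hence integral motives, differ.
\end{abstract}
\maketitle

\section{Introduction}

Fock and Goncharov attached to each cluster variety a Langlands
dual~\cite{FG}, and the two are expected to be mirror partners. Gross,
Hacking, Keel, and Kontsevich constructed the predicted canonical bases
in many cases~\cite{GHKK}. Hu and Shende proved homological mirror
symmetry, first for sink-recurrent seeds~\cite{HS1} and then for the
larger class of sub-peelable seeds~\cite{HS2}.

The topological side of the duality was studied by Liu and
Liu~\cite{LL}. For sink-recurrent seeds, they showed that the rational
motive of a cluster variety is isomorphic to the orbifold motive of its
mirror. In general their isomorphism is found by counting Tate summands.
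It has no integral form: Proposition~\ref{app:example} gives a mirror
pair of smooth affine varieties whose groups $H^3(-,\Z)$ have different
torsion. The integral invariant that mirror symmetry is expected to
preserve is complex $K$-theory~\cite{Treumann}.

In this paper, we prove that it is preserved. The isomorphism comes from
an explicit kernel, and the proof uses no recursion on the seed.

Let $A=\bigl(\begin{smallmatrix}B\\C\end{smallmatrix}\bigr)$ be an
$N\times n$ integer matrix of rank $n$, with $B$ skew-symmetrizable.
Write $X(A)$ for the spectrum of its complex upper cluster algebra, with
the frozen variables inverted. The mirror of Hu and Shende is the stack
\begin{equation}\label{intro:mirror}
 \cM_A=\left[\left(X\begin{pmatrix}-B^{\mathsf T}\\I_n\end{pmatrix}
        \times\Gm^{N-n}\right)\Big/\,\Gm^n\right],
\end{equation}
where the initial coordinates have weights
$(I_n,B^{\mathsf T},C^{\mathsf T})$. It is also a quotient $[Y/G]$ by a
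finite group, and $K^*(\cM_A)$ denotes the equivariant topological
$K$-theory $K_G^*(Y)$. A \emph{reddening sequence} is a sequence of
mutations that makes the lower block of
$\bigl(\begin{smallmatrix}B\\I_n\end{smallmatrix}\bigr)$ nonpositive.
When one exists, $X(A)$ and $Y$ are of finite type.

\begin{theoremA}
Let $A$ have full rank, and suppose that $B$ is skew-symmetrizable and
has a reddening sequence. Assume that $X(A)$ and $\cM_A$ are smooth.
If $N$ is even, there is a Fourier--Mukai isomorphism
\[
 K^i(X(A))\xrightarrow{\ \sim\ }K^i(\cM_A)\qquad(i\in\Z/2).
\]
For arbitrary $N$, the groups $K^0\oplus K^1$ of the two spaces are
isomorphic.
\end{theoremA}

Theorem~\ref{fm:main} gives a symmetric form in which both sides are
orbifolds. The hypotheses hold for all sub-peelable seeds. The theorem
therefore applies to braid varieties of Langlands dual groups and to the
Fock--Goncharov moduli spaces for $\mathrm{SL}_n$ and $\mathrm{PGL}_n$ on
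unpunctured surfaces (Corollary~\ref{app:cases}). Every finite cyclic
group occurs as a subgroup of one of the $K$-groups in Theorem~A.

We do not compare Hodge structures, so for sink-recurrent seeds the
theorem of~\cite{LL} remains finer with rational coefficients. For odd
$N$ one expects an isomorphism exchanging $K^0$ and $K^1$. We prove only
the statement for their sum.

\subsection{Proof strategy}

Suppose that $N$ is even, and write $X=X(A)$. Mirror symmetry suggests a
Fourier transform along dual torus fibrations of $X$ and $\cM_A$. We do
not construct such fibrations. In place of a torus fiber with a flat line
bundle, we use a representation of the quantum cluster algebra.

At $t=e^{\pi i/c}$, for sufficiently divisible $c$, the quantum algebra
defines an Azumaya algebra on $[Y/G]$. We show that this algebra splits
holomorphically. Thus there is an equivariant vector bundle $\cV_c$ on
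$Y$ whose fibers are representations. Let $f_a$ be quantum generators,
whose classical limits embed $X$ in a vector space $W$. For $z\in W$ and
$y\in Y$, consider the Koszul operator
\begin{equation}\label{intro:kernel}
 \kappa(z,y)=\sum_a(z_a-f_a)\otimes\iota_a
 \quad\text{on}\quad \cV_{c,y}\otimes\textstyle\bigwedge W^*,
\end{equation}
where $\iota_a$ is contraction with the $a$th basis vector. If the
matrices $f_a$ stay bounded as $c\to\infty$, they almost commute and
almost satisfy the equations of $X$. Then $\kappa+\kappa^*$ is invertible
for $z$ away from a compact part of $X$. Its $K$-theory class is our
kernel.

The rank of $\cV_c$ grows with $c$, and the bundle has no evident metric.
Theorem~\ref{est:main} supplies metrics with uniform bounds, including
bounds for inverses of the generators near infinity. Its proof uses a
toric degeneration of $Y$. A maximum principle reduces the bounds on
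traces to a compact subset of one cluster torus, where Laurent expansions
give them directly.

We then factor the class of the diagonal of $[Y/G]$ through the kernel.
This shows that the transform is surjective. The same argument for the
dual seed gives a surjection in the other direction. Since the groups are
finitely generated, both maps are isomorphisms.

\subsection{Related work}

Treumann discusses the $K$-theory conjecture and proves it for a pair of
flat threefolds~\cite{Treumann}. Groechenig and Shen prove its analogue
for Higgs bundles~\cite{GS}. To deduce Theorem~A from the equivalences of
Hu and Shende~\cite{HS1,HS2} or Hlavinka~\cite{Hlavinka}, in the cases
they cover, one would also have to identify the topological $K$-theory of
the wrapped Fukaya category. Conjectures of this kind are discussed
in~\cite[\S3]{Treumann}.

The identification of the root fiber with an Azumaya algebra on the
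mirror is due to Liu and Liu~\cite[\S5]{LL} for sink-recurrent seeds. It
builds on the quantum Frobenius map~\cite{FG,NTY} and on Poisson
orders~\cite{BG}, and Section~\ref{root:section} follows their argument.
Theta functions and the associated toric degenerations come
from~\cite{GHKK}; see also~\cite{DM,Qin}. The use of almost commuting
matrices in $K$-theory goes back to~\cite{CH,EL}, and
$\kappa+\kappa^*$ is a version of Loring's spectral
localizer~\cite{Loring}. For tori, deformation quantization is related to
T-duality in~\cite{MT}. Our metrics come from the norm construction of
Rota and Strang~\cite{RS}.

\section{Dual seeds and their upper algebras}\label{seed:section}

\subsection{Symplectic lattices}

Let $V$ be a rational vector space of even dimension $N$ with a
nondegenerate alternating form $\Lambda$. For a lattice $M\subset V$, put
$M^\vee=\{a\in V:\Lambda(a,M)\subset\Z\}$.

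\begin{definition}
A \emph{seed} consists of a lattice $M$, linearly independent vectors
$m_1,\ldots,m_n\in M$, and vectors $m_i^\vee\in M^\vee$ with
$m_i=\delta_im_i^\vee$ for some $\delta_i>0$. We put
$n_i=\Lambda(m_i^\vee,-)$ and $b_{ij}=n_i(m_j)$. The \emph{dual seed} is
obtained by exchanging $(M,m_i)$ and $(M^\vee,m_i^\vee)$.
\end{definition}

The dual seed has exchange matrix $-B^{\mathsf T}$. Choose a lattice
$L\supset M$ such that the $m_i^\vee$ extend to a basis of $L^\vee$. In
the dual basis of $L$, the $m_j$ are the columns of a full-rank extended
exchange matrix with principal part $B$. Let $X$ be its upper cluster
variety. In the same way, choose $L'\supset M^\vee$ for the dual seed,
and let $Y$ be the resulting variety. The finite groups
\[
 H=M^\vee/L^\vee,\qquad G=M/(L')^\vee
\]
act on $X$ and $Y$, respectively. An element $g$ of either group
multiplies the monomial of exponent $a$ by $e^{2\pi i\Lambda(g,a)}$.

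Replacing $(\Lambda,m_i^\vee,L')$ by $(k\Lambda,m_i^\vee/k,L'/k)$ does not
change these varieties or actions. We may therefore assume that $\Lambda$
is integral on $L$. Then $\delta_i\in\Z$ and
\[
 (L')^\vee\subset M\subset L\subset L^\vee\subset M^\vee\subset L'.
\]

\subsection{Upper algebras and the mirror}

For a $\C$-domain $R$ and a unit $t\in R$, let $\cT_R$ be the quantum torus
with basis $Z^a$, $a\in L$, and product $Z^aZ^b=t^{\Lambda(a,b)}Z^{a+b}$.
An \emph{$i$-string} is a coset of $\Z m_i$ in $L$. The function $n_i$ is
constant on each $i$-string. Let $\mathsf y_i$ be the shift
$Z^a\mapsto Z^{a+m_i}$, and put
\begin{equation}\label{seed:pi}
 \Pi_{i,j}=\prod_{l=1}^j\bigl(1+t^{\delta_i(j+1-2l)}\mathsf y_i\bigr)
 \qquad(j\ge0).
\end{equation}
The quantum mutation $\mu_i$ of~\cite{BZ} is the automorphism of the skew
field of fractions that acts by $\Pi_{i,j}$ on strings with $n_i=-j$, and
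by $\Pi_{i,j}^{-1}$ on strings with $n_i=j$. Set
\[
 \cU_R=\cT_R\cap\bigcap_i\mu_i(\cT_R).
\]
Thus a Laurent polynomial lies in $\cU_R$ exactly when, for all $i$ and
$j>0$, its part on each $i$-string with $n_i=-j$ is divisible by
$\Pi_{i,j}$. For $R=\C$ and $t=1$, this algebra is $\cO(X)$ by
\cite[Corollary~1.9]{BFZ}.

\begin{lemma}\label{seed:mirror}
If $N$ is even, every full-rank matrix $A$ with skew-symmetrizable
principal part comes from a seed with $M=L=\Z^N$. For this seed,
$X=X(A)$, $H=1$, and $[Y/G]\simeq\cM_A$.
\end{lemma}

\begin{proof}
Choose positive integers $p_j$ with $B\operatorname{diag}(p_j)$
skew-symmetric. By \cite[Lemma~5.12]{LS}, there is a nonsingular
alternating matrix $\Omega$ whose first columns form
$A\operatorname{diag}(p_j)$; see also \cite[Lemma~2.5]{LL}. Put
$\Lambda=-\Omega^{-1}$, let $m_j$ be the columns of $A$, and put
$m_j^\vee=p_jm_j$. Then $n_j$ is the $j$th coordinate, so $X=X(A)$.

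On $\Z^n\oplus L'$, take the exchange vectors $(0,m_i^\vee)$ and the
functionals $(k,\nu)\mapsto k_i+\Lambda(m_i,\nu)$. Let $\widehat Y$ be the
resulting upper cluster variety. The grading by
$\Z^n\oplus L'/M^\vee$ gives an action of $\Gm^n\times G$. The quotient
by $\Gm^n$ is $Y$. The quotient by $G$ corresponds to the sublattice
$\Z^n\oplus M^\vee$, and is the $\Gm^n$-variety in~\eqref{intro:mirror}.
The monomials killed by all the functionals are units, and their degrees
surject onto each of $\Z^n$ and $L'/M^\vee$. Hence both quotient maps are
torsors, and both stacks equal $[\widehat Y/(\Gm^n\times G)]$.
\end{proof}

From now until the end of Section~\ref{fm:section}, assume that $B$ has a
reddening sequence and that $X$ and $Y$ are smooth.

\subsection{A polytope filtration}

Let $\Sigma=\sum_i\Z_{\ge0}m_i$. Extend the $m_i$ to a basis of $V$, and let
$\Delta\subset V_{\mathbb R}$ be a rational cube centered at $0$ in these
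coordinates. Write $F_k$ for the space of Laurent polynomials with
exponents in $k\Delta$. The following is proved in
Appendix~\ref{theta:section}.

\begin{proposition}\label{seed:basis}
There is a convex rational polytope $P$, with $0$ in its interior, that
has the following property. Over $R_0=\C[t]_{(t-1)}$, there are elements
\[
 \vartheta_a\in\cU_{R_0}\cap
 \Bigl(Z^a+\sum_{p\in\Sigma\setminus0}R_0Z^{a+p}\Bigr)\qquad(a\in L)
\]
such that those with $a\in kP$ form a basis of $F_k\cU_{R_0}$, and
specialize to a basis of $F_k\cO(X)$, for every $k\ge0$. The dual seed also
has a reddening sequence, and it gives the same polytope $P$.
\end{proposition}

Let $w$ be a linear form that is positive on the $m_i$. The \emph{initial
form} of a Laurent polynomial is the sum of its terms on which $w$ is
least. The proposition implies:
\begin{equation}\label{seed:initial}
 \text{the initial form of an element of $F_k\cU_{R_0}$ or $F_k\cO(Y)$
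 has its exponents in $kP$.}
\end{equation}

Enlarge $\Delta$ so that the vertices of $P$ lie in $L$ and, for both $L$
and $L'$, every lattice point of $kP$ is a sum of $k$ lattice points of
$P$. Put $S=P\cap L$ and $f_a=\vartheta_a$ for $a\in S$. Choose a finitely
generated localization $R\subset R_0$ of $\C[t^{\pm1}]$ that contains the
coefficients of the $f_a$, and write $\cA=\cU_R$. For $a\in kP\cap L$,
choose a product $f_{a,k}$ of $k$ generators whose lowest term is a unit
times $Z^a$.

\begin{corollary}\label{seed:algebra}
The $f_{a,k}$ form an $R$-basis of $F_k\cA$. Hence $\cA$ is $R$-flat, it is
generated by the $f_a$, and $\cA/(t-1)=\cO(X)$. The ring
$\cA\otimes_R\cA^{\mathrm{op}}$ is Noetherian.
\end{corollary}

\begin{proof}
By~\eqref{seed:initial}, the initial form of an element of $F_k\cA$ can be
removed by subtracting multiples of the $f_{a,k}$. This process ends,
since $k\Delta\cap L$ is finite. That gives the basis.

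Filter each graded piece of the Rees ring
$\bigoplus_kF_k\cA\otimes F_k\cA^{\mathrm{op}}$ by $w$. These filtrations
are finite. The associated graded ring is generated over $R$ by finitely
many elements that commute up to units, so it is Noetherian. Thus graded
one-sided ideals in the Rees ring are finitely generated, which proves
the last assertion.
\end{proof}

\section{The root fiber and its splitting bundle}\label{root:section}

Fix $c_0>0$ such that $c_0\Lambda(L',L')\subset2\Z$ and
$c_0\in2\delta_i\Z\cap\Z$ for all $i$. In what follows, $c$ is a
sufficiently large multiple of $c_0$, and $\zeta=e^{\pi i/c}$. In
particular, $\zeta\in\Spec R$. Write $\cT_\zeta$ and $\cU_\zeta$ for the
algebras over $\C$ with $t=\zeta$.

\subsection{The center}

Let $Q=L'/L^\vee$, with group basis $\gamma_\nu$, act by
$\gamma_\nu Z^a\gamma_\nu^{-1}=e^{2\pi i\Lambda(\nu,a)}Z^a$. This extends
the action of $H$ and commutes with each $\mu_i$. Put
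\[
 \cB=\cB_c=\cU_\zeta\rtimes Q,\qquad
 z^\nu=Z^{c\nu}\gamma_\nu^{-1}\quad(\nu\in L').
\]
Let $g\in G$ fix $\cU_\zeta$ and multiply $\gamma_\nu$ by
$e^{-2\pi i\Lambda(g,\nu)}$. Then $\cB^G=\cU_\zeta\rtimes H$.

\begin{lemma}\label{root:center}
The algebra $\cB$ is finite over its center. The monomials $z^\nu$ identify
this center $G$-equivariantly with $\cO(Y)$.
\end{lemma}

\begin{proof}
Conjugation by $Z^{c\nu}$ agrees with $\gamma_\nu$ on $\cT_\zeta$. The
choice of $c_0$ then shows that $z^\nu$ is central and that
$z^\nu z^{\nu'}=z^{\nu+\nu'}$. Conversely, $Z^a\gamma_\nu^{-1}$ commutes
with $\cT_\zeta$ only if $a/c-\nu\in L^\vee$. Thus the center of
$\cT_\zeta\rtimes Q$ is the coordinate ring of $\bT=\Spec\C[L']$. Its fibers
are twisted group algebras of a finite abelian group with nondegenerate
commutator pairing. Hence it is Azumaya.

Put $k=c/\delta_i$, an even integer. We have
$n_i(c\nu)=k\Lambda(m_i,\nu)$. At $t=\zeta$, the powers of $t$ in
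$\Pi_{i,kl}$ run $l$ times through the $k$th roots of $-1$, so
$\Pi_{i,kl}=(1+\mathsf y_i^k)^l$. Since $km_i=cm_i^\vee$, this gives
\[
 \mu_i(z^\nu)=z^\nu(1+z^{m_i^\vee})^{-\Lambda(m_i,\nu)},
\]
which is the mutation of the dual seed. Therefore
$\mu_i(\cT_\zeta)\rtimes Q$ is Azumaya over the $i$th adjacent cluster
torus $\bT_i\subset Y$.

On its string, each factor in~\eqref{seed:pi} is left multiplication by a
divisor of $1+z^{m_i^\vee}$. So the algebras on $\bT$ and $\bT_i$ agree on
the overlap. Also $\bT_i\cap\bT_j\subset\bT$ for $i\ne j$. They therefore
glue to an Azumaya algebra on $U=\bT\cup\bigcup_i\bT_i$, with global
sections $\cB$. Since $Y$ is smooth and affine and $\cO(U)=\cO(Y)$, the
complement of $U$ has codimension at least two. The direct image of a
vector bundle on $U$ is then coherent, which proves the lemma.
\end{proof}

Let $e$ be the rank of $\cB$. Write $\Nm$ for the determinant of left
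multiplication, and $\tr$ for its trace divided by $e$. Both are regular on
$U$, so they map $\cB$ to $\cO(Y)$. On Laurent expansions, $\tr$ keeps the
central monomials and kills the others. With
$F_k\cB=F_k\cU_\zeta\otimes\C Q$, we obtain
\begin{equation}\label{root:trace}
 \tr(F_{ck}\cB)\subset F_k\cO(Y)\subset F_{ck}\cB.
\end{equation}
By Newton's identities, the $j$th coefficient of the characteristic
polynomial of an element of $F_{ck}\cB$ lies in $F_{jk}\cO(Y)$. Moreover,
$\Nm$ commutes with the scalings $Z^a\mapsto s^{w(a)}Z^a$. Letting $s\to0$
shows:
\begin{equation}\label{root:norm}
 \text{if $g\in\cU_\zeta$ has initial form in $\C^\times Z^a$, then
 $\Nm(g^c)$ has initial form in $\C^\times z^{ea}$.}
\end{equation}

\subsection{The Azumaya property and the Brauer class}

\begin{proposition}\label{root:azumaya}
We have $\cA/(t-\zeta)=\cU_\zeta$, and $\cB$ is Azumaya over $Y$.
\end{proposition}

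\begin{proof}
The $f_{a,k}$ remain independent at $t=\zeta$. Let $0\ne g\in F_k\cU_\zeta$,
and choose $w$ injective on $k\Delta\cap L$. If the initial form of $g$ has
exponent $a$, then~\eqref{seed:initial} and~\eqref{root:norm}, applied to
$\Nm(g^c)\in F_{ek}\cO(Y)$, give $a\in kP$. We can subtract a multiple of
$f_{a,k}$ and repeat. This proves the first assertion.

Thus $\cA\rtimes Q$ is a flat deformation of $\cB$, which makes $\cB$ a
Poisson order over $\cO(Y)$ \cite[\S2.2]{BG}. The bracket
$\{z^\nu,z^{\nu'}\}$ is a fixed nonzero constant times
$\Lambda(\nu,\nu')z^{\nu+\nu'}$. Mutations preserve this bracket, so it is
nondegenerate on $U$. Its Pfaffian can vanish only along a divisor, so $Y$
is symplectic. The fibers of a Poisson order along a symplectic leaf are
isomorphic algebras \cite[Theorem~4.2]{BG}. Hence all fibers of $\cB$ are
matrix algebras of the same size, and $\cB$ is Azumaya.
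\end{proof}

\begin{proposition}\label{root:splitting}
There is a $G$-equivariant holomorphic vector bundle $\cV_c$ on $Y$ with
$\cB_c^{\mathrm{an}}\simeq\End(\cV_c)$ equivariantly.
\end{proposition}

\begin{proof}
Choose a symplectic basis $a_j,a'_j$ of $M$, with
$\Lambda(a_j,a'_j)=d_j>0$. On $\bT/G=\Spec\C[M^\vee]$, the algebra $\cB_c$
descends to $\cT_\zeta\rtimes H$. The averaging idempotent of $H$ gives a
Morita equivalence with the quantum torus of $M$. That algebra is the
tensor product of the symbol algebras
\[
 \bigl(z^{a_j/d_j},\,z^{a'_j/d_j}\bigr)_{\exp(2\pi id_j/c)}.
\]
Hence $[\cB_c]=k[\cB_{kc}]$ in the Brauer group of $\bT/G$, for every
$k\ge1$. On a regular Noetherian Deligne--Mumford stack, restriction of
$H^2(-,\Gm)$ to a dense open substack is injective
\cite[Proposition~2.5]{AM}. So the same relation holds on $[Y/G]$.

As $Y$ is Stein, the obstruction to a holomorphic splitting lies in
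$H^2([Y/G]^{\mathrm{an}},\cO^\times)=H^3_G(Y,\Z)$. This group is finitely
generated, and the obstruction is divisible by every $k$. It therefore
vanishes.
\end{proof}

In particular, $\cA\rtimes H$ acts on $\cV_c$ by $G$-equivariant bundle
endomorphisms, with $t$ acting as $\zeta$.

\section{Uniform bounds for the representations}\label{est:section}

Throughout this section, $v$ denotes a vertex of $P$.

\begin{theorem}\label{est:main}
There is a constant $C_0$ with the following property. For all large $c$,
there are a $G\times H$-invariant continuous Hermitian metric on $\cV_c$
and $G$-invariant continuous functions $r_c\ge\frac12$ and $\phi_v\ge0$ on
$Y$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $r_c$ is proper, and on any fixed compact set $r_c\le C_0$ for large $c$;
\item $\sum_v\phi_v^2=1$, and $f_v$ is invertible on the support of $\phi_v$;
\item $\|f_a\|\le C_0r_c$ and $\|\phi_vf_v^{-1}\|\le C_0/r_c$ at every point of $Y$.
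\end{enumerate}
\end{theorem}

\subsection{A maximum principle near a toric variety}

Fix $w$ integral on $L'$ and positive on the $m_i$. Let $\theta_\nu$ be the
basis of $\cO(Y)$ given by Proposition~\ref{seed:basis}, and put
$S'=P\cap L'$. Regard $w$ as a cocharacter $u\mapsto u^w$ of $\bT$, and set
\[
 \theta_\nu^u(z)=u^{-w(\nu)}\theta_\nu(u^wz)=z^\nu+O(u).
\]
The $\C[u]$-spans of the $\theta_\nu^u$ with $\nu\in kP$ form a graded ring,
generated in degree one. It defines a flat family
$\cY\subset\mathbb P(\C^{S'})\times\mathbb A^1$, with homogeneous
coordinates $y_\nu$. The fiber $Y_0$ is the toric variety of $P$. For
$u\ne0$, the fiber $Y_u$ is the closure of $Y$ embedded by
$y_\nu=u^{-w(\nu)}\theta_\nu$, and $F_k\cO(Y)$ is its space of forms of
degree $k$. The map
\[
 \jmath:\bT\times\mathbb A^1\longrightarrow\cY,\qquad
 (z,u)\longmapsto([\theta^u_\nu(z)],u),
\]
is an open immersion on every fiber, and hence an open immersion. None of
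this depends on $c$.

Choose constants $C_{\nu v}\in[2,3]$, for $\nu\in S'\setminus\{v\}$, whose
logarithms are linearly independent over $\Q$. For a nonempty set $\sigma$
of vertices, define the compact set
\[
 \Omega_\sigma(u)=\{y\in Y_u:|y_\nu|\le C_{\nu v}|y_v|
      \text{ for all }v\in\sigma,\ \nu\ne v\}.
\]

\begin{lemma}\label{est:maximum}
There are $u_0>0$ and a compact set $\bT_0\subset\bT$ such that the
following hold for all $\sigma$ and $0<u\le u_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $F$ is regular near $\Omega_\sigma(u)\ne\varnothing$, then the
maximum of $|F|$ on $\Omega_\sigma(u)$ is attained at a point of
$\jmath(\bT_0\times\{u\})$.
\item Every point of $\Omega_\sigma(u)$ is a limit of points of
$\Omega_\sigma(u')$ with $u'\uparrow u$.
\item On $Y_u$ we have $|y_\nu|\le\frac32\max_v|y_v|$ for all $\nu\in S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair $(\nu,v)$ \emph{active} at a point if its inequality is an
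equality there. Consider a point of $\Omega_\sigma(0)$ in the torus orbit
of a face $P'$. Its coordinates are nonzero exactly on $P'$, and
$\log|y_\nu|$ is affine there. By the choice of constants, the vectors
$\nu-v$ of the active pairs are linearly independent. So at most
$\dim P'$ pairs are active.

The locus with at least $N$ active pairs, over $0\le u\le1$, is compact and
meets $Y_0$ only in the open orbit. For small $u_0$, its part over
$[0,u_0]$ therefore lies in $\jmath(\bT_0\times[0,u_0])$ for some compact
$\bT_0$.

For (a), choose a maximum point $y$ with as many active pairs as possible.
Suppose that there are fewer than $N$. In the affine variety
$Y_u\cap\{y_v\ne0:v\in\sigma\}$, which has dimension $N$, there is a closed
irreducible curve through $y$ on which the active ratios $y_\nu/y_v$ are
constant. Take the open subset of this curve where the other inequalities
are strict, and let $O$ be its component containing $y$. The function $F$
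is constant on $O$ by the maximum principle. The curve is connected and
noncompact, while $O$ is relatively compact. So $O$ has a boundary point.
This is a maximum point with more active pairs, a contradiction.

For (b), let $I$ be a set of pairs, and map $\cY\cap\{y_v\ne0:v\in\sigma\}$
to $\C^I\times\C$ by their ratios and by $u$. Suppose that all pairs in $I$
are active at a point of $\Omega_\sigma(0)$. On $Y_0$ these ratios are
independent characters, so the fiber through that point has dimension
$N-|I|$. By semicontinuity and compactness, the same holds at points of
$\Omega_\sigma(u)$ where $I$ is active, after shrinking $u_0$. A map to a
manifold from a space of pure dimension is open at a point where its fiber
has the expected dimension. We can thus vary $u$ while keeping the active
ratios fixed.

Finally, (c) holds on $Y_0$ with constant $1$, and hence for small $u$ by
compactness.
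\end{proof}

\subsection{Spectral radii}

Fix a norm $|\cdot|$ on $V_{\mathbb R}$. For $0<s\le1$, define a norm on
$\cT_\zeta\rtimes Q$ by
\[
 \Bigl\|\sum\alpha_{a,\nu}Z^a\gamma_\nu\Bigr\|_s
   =\sum|\alpha_{a,\nu}|\,s^{w(a)}2^{|a|}.
\]
It is submultiplicative because $|\zeta|=1$. We have $f_a=Z^a(1+h_a)$ with
$\|h_a\|_s=O(s)$, uniformly in $c$. Hence there are constants
$\epsilon\le\min(u_0,1)$ and $C_1\ge1$, independent of $c$, such that
$s^{-w(a)}f_a$ and its inverse in the completed algebra have norm at most
$C_1$ for $s\le\epsilon$ and $a\in S$. We also arrange that
$C_1^{-1}\le|\theta_v^u|\le C_1$ on $\bT_0$ for $0\le u\le\epsilon$.

For large $c$, we have $|z^\nu|\le2^{c|\nu|}$ on $\bT_0$ for all $\nu$. At a
point $y=u^wz$ of $Y$, with $z\in\bT_0$ and $u=s^c$, each central monomial
then has absolute value at most its norm. The algebra has a finite
monomial basis over its center, so its action on $\cV_{c,y}$ extends to the
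completion. Thus
\begin{equation}\label{est:torus}
 \text{on $\jmath(\bT_0\times\{s^c\})$, the spectral radius of any element
 $g$ is at most $\|g\|_s$.}
\end{equation}

\begin{lemma}\label{est:invertible}
The form $g_v=\Nm(f_v^c)\in F_e\cO(Y)$ has no zero on
$\Omega_{\{v\}}(\epsilon^c)$.
\end{lemma}

\begin{proof}
By~\eqref{root:norm}, $g_v$ is a nonzero multiple of $\theta_v^e$ plus a
combination of $\theta_\nu$ with $\nu\in eP$ and $w(\nu)>ew(v)$. So
$\chi=g_v/\theta_v^e$ is regular on $\cY\cap\{y_v\ne0\}$, and is a nonzero
constant on the fiber $u=0$.

Suppose that $\chi$ has a zero on $\Omega_{\{v\}}(u)$ for some
$u\in[0,\epsilon^c]$, and let $u_1>0$ be the least such value. For
$0<u<u_1$, apply Lemma~\ref{est:maximum}(a) to $1/\chi$. Together
with~\eqref{est:torus}, it gives $|\chi|\ge C_1^{-ce-e}$ on
$\Omega_{\{v\}}(u)$. By Lemma~\ref{est:maximum}(b), this bound also holds
at $u_1$, a contradiction.
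\end{proof}

From now on take $u=\epsilon^c$. On $Y$, put
\[
 \widetilde f_a=\epsilon^{-w(a)}f_a,\qquad
 \widetilde\theta_v=u^{-w(v)}\theta_v,\qquad
 r_c=\max_v|\widetilde\theta_v|^{1/c},\qquad
 \sigma(y)=\{v:|\widetilde\theta_v(y)|\ge\tfrac34r_c(y)^c\}.
\]
Lemma~\ref{est:maximum}(c) gives $y\in\Omega_{\sigma(y)}(u)$. In
particular, $f_v$ is invertible on $\cV_{c,y}$ for $v\in\sigma(y)$.

\begin{lemma}\label{est:words}
Let $y\in Y$. Every word of length $l$ in the operators
$r_c(y)^{-1}\widetilde f_a$, for $a\in S$, and $r_c(y)\widetilde f_v^{-1}$,
for $v\in\sigma(y)$, has spectral radius at most $C_1^{2l}$ on
$\cV_{c,y}$.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma(y)$, and choose $v_0$ with
$|\widetilde\theta_{v_0}(y)|=r_c(y)^c$. Let $\omega$ be a word of length $l$
in the $\widetilde f_a$ and $\widetilde f_v^{-1}$. Let $k$ be the number of
letters of the first kind minus the number of the second kind. For $j\ge1$,
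consider the rational function
\[
 F=\tr(\omega^{cj})/\widetilde\theta_{v_0}^{\,kj}.
\]
The Cayley--Hamilton identity for $f_v^c$ gives
$g_vf_v^{-1}\in F_{ce-1}\cB$. If $\omega^{cj}$ contains $p$ inverse letters,
then by~\eqref{root:trace} its trace is an element of $F_{kj+ep}\cO(Y)$
divided by a product of $p$ of the forms $g_v$. Thus $F$ is a ratio of forms
of equal degree on $Y_u$. By Lemma~\ref{est:invertible}, it is regular near
$\Omega_\sigma(u)$, including at the points at infinity.

Lemma~\ref{est:maximum}(a) and~\eqref{est:torus} now give
$|F|\le C_1^{lcj+lj}$ on $\Omega_\sigma(u)$. Therefore
\[
 |\tr(\omega^{cj})(y)|\le\bigl(C_1^{2l}r_c(y)^k\bigr)^{cj}.
\]
The spectral radius of a matrix $T$ is $\limsup_j|\tr T^j|^{1/j}$. So
$\omega$ has spectral radius at most $C_1^{2l}r_c(y)^k$ at $y$, as
required.
\end{proof}

\subsection{The metrics}

\begin{proof}[Proof of Theorem~\ref{est:main}]
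The $\theta_\nu$ with $\nu\in S'$ generate $\cO(Y)$ and include
$\theta_0=1$. Lemma~\ref{est:maximum}(c) then shows that $r_c$ is proper and
at least $\frac12$. On a fixed compact set,
$r_c\le2\max_v\epsilon^{-w(v)}$ for large $c$. Take $\phi_v$ proportional to
$\max(|\widetilde\theta_v|-\frac34r_c^c,0)$, normalized so that
$\sum_v\phi_v^2=1$. These functions are $G$-invariant because the $\theta_v$
are eigenfunctions.

Consider the continuous endomorphisms $r_c^{-1}\widetilde f_a$ and
$r_c\phi_v\widetilde f_v^{-1}$. There are at most $2|S|$ of them. By the
theorem of Berger and Wang~\cite{BW}, for a finite set of matrices the
largest norm of a word of length $l$ has the same exponential growth rate
as the largest spectral radius. Fix any $G\times H$-invariant metric
$\|\cdot\|_0$. By Lemma~\ref{est:words}, for each $y$ there is an $l$ such
that all words of length $l$ have norm less than $(2C_1^2)^l$ at $y$, and
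hence near $y$.

Put $C_2=8|S|C_1^2$. The sum over all words
\[
 \|\xi\|^2=\sum_\omega C_2^{-2\,\mathrm{length}(\omega)}\|\omega\xi\|_0^2
\]
then converges locally uniformly and defines a continuous Hermitian metric.
Each of our endomorphisms has norm at most $C_2$ in this metric. The metric
is invariant, since $G\times H$ multiplies each word by a root of unity.
The constants $C_2$ and $\epsilon$ do not depend on $c$, so the theorem
follows.
\end{proof}

\section{The Fourier--Mukai isomorphism}\label{fm:section}

\subsection{Asymptotic modules}

Let a finite group $\Gamma$ act on a finitely generated commutative
$\C$-algebra $\cO$ and on a sequence of compact spaces $Z_c$. An
\emph{asymptotic module} consists of Hermitian $\Gamma$-bundles
$\mathcal E_c$ on $Z_c$ and unital equivariant linear maps
$\alpha_c:\cO\to C(Z_c,\End\mathcal E_c)$ such that
\[
 \sup_c\|\alpha_c(g)\|<\infty,\qquad
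 \|\alpha_c(gg')-\alpha_c(g)\alpha_c(g')\|\longrightarrow0
 \qquad(g,g'\in\cO).
\]

A bounded equivariant complex $\cK$ of finitely generated projective
$\cO$-modules is given by an idempotent matrix $p$ and a differential
$d=pdp$. For large $c$, holomorphic functional calculus gives an invariant
idempotent $p_c=\alpha_c(p)+o(1)$. Give its image the induced metric, and
put $d_c=p_c\alpha_c(d)p_c$.

Let $Z_c^0\subset Z_c$ be closed and invariant. Say that $\cK$ is
\emph{acyclic on $Z^0_c$} if $Z^0_c$ is a union of a fixed finite number of
closed sets, on each of which
\begin{equation}\label{fm:acyclic}
 \sum_j\beta_{j,c}\,\alpha_c(g_j)=1+o(1).
\end{equation}
Here the $g_j\in\cO$ are finitely many fixed functions vanishing on the
support of the cohomology of $\cK$. The $\beta_{j,c}$ are uniformly bounded
endomorphisms with $[\beta_{j,c},\alpha_c(g)]\to0$ for every $g\in\cO$.

\begin{lemma}\label{fm:classes}
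If $\cK$ is acyclic on $Z^0_c$, then $d_c+d_c^*$ is invertible there for
large $c$, and defines a class $[\cK]\in K^0_\Gamma(Z_c,Z^0_c)$. For large
$c$, this class is unaffected by $o(1)$ changes in $(p_c,d_c)$, or by
replacing $\cK$ with an equivariantly homotopy equivalent complex.
\end{lemma}

\begin{proof}
A power of the ideal $(g_j)$ acts on $\cK$ by null-homotopic maps. Raising
\eqref{fm:acyclic} to that power gives uniformly bounded operators $h_c$
with $d_ch_c+h_cd_c=1+o(1)$ on the image of $p_c$. Pairing with a vector
$\xi$ gives
\[
 (1-o(1))\|\xi\|\le\|h_c\|\bigl(\|d_c\xi\|+\|d_c^*\xi\|\bigr).
\]
Since $d_c^2\to0$, the operator $(d_c+d_c^*)^2$ is bounded below uniformly.
This proves invertibility and stability under $o(1)$ changes.

If $q:\cK\to\cK'$ is a homotopy equivalence, apply the construction to the
cone of $sq$ over $\cO[s]$ and $Z_c\times[0,1]$. At $s=0$ its class is
$[\cK']-[\cK]$. At $s=1$ it is acyclic on all of $Z_c$, so its class is
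zero.
\end{proof}

When $d_c^2=0$, this is the usual class of a complex of bundles. External
tensor products of complexes give the usual products of classes.

Choose an $H$-equivariant linear section $\cO(X)\to\cA$ that lifts each
$f_a$ to itself. By Corollary~\ref{seed:algebra}, its failure to be
multiplicative on any two elements is $t-1$ times a fixed polynomial in the
$f_a$. Theorem~\ref{est:main} therefore makes $\cV_c$ an asymptotic
$\cO(X)$-module on any region $\{r_c\le r\}$ with $r$ fixed. The same holds
for $\cV_c^*$, using transposes.

\subsection{The kernel}

Embed $X$ in $W=\C^S$ by the $f_a$. Large sublevel sets of an invariant
Hermitian norm are compact equivariant deformation retracts of $X$, and
similarly for $Y$. In particular, $K_H^*(X)$ and $K_G^*(Y)$ are finitely
generated. Fix such a retract $D\subset Y$. For large $c$ we have
$\|f_a\|\le C_0^2$ on $D$. Fix such a retract $X_1\subset X$ whose interior
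contains $X_0=\{x\in X:|f_a(x)|\le C_0^2\text{ for all }a\}$.

Let $\pi:E\to X$ be an equivariant algebraic complement of $TX$ in
$X\times W$. The addition map $E\to W$ is \'etale along the zero section.
It identifies a small closed disk bundle over $X_1$ with a compact invariant
neighborhood $\cN\subset W$ of $X_0$.

The Koszul complex $\Kos(z-x)$ on $W\times X$ gives the
operator~\eqref{intro:kernel}. Over $D$, it is acyclic on compact subsets of
$W\setminus X_0$. Indeed, at a point outside $X_0$, either some equation of
$X$ is nonzero or some $|z_a|$ exceeds $C_0^2$. In~\eqref{fm:acyclic} we
invert that equation or $z_a-f_a$, respectively. We obtain a class
\[
 [\kappa]\in K^0_{H\times G}\bigl((\cN,\partial\cN)\times D\bigr).
\]
Write $\int$ for the pushforward of compactly supported classes along a
complex manifold, and use a superscript for invariants under a group that
acts trivially on the base. Define
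\begin{equation}\label{fm:transform}
 \Phi_c:K_H^*(X)\longrightarrow K_G^*(D)=K_G^*(Y),\qquad
 \Phi_c(\xi)=\Bigl(\int_W\pi^*\xi\cdot[\kappa]\Bigr)^H.
\end{equation}

\begin{theorem}\label{fm:main}
Suppose that the seed has a reddening sequence and that $X$ and $Y$ are
smooth. Then $\Phi_c$ is an isomorphism for every sufficiently large
multiple $c$ of $c_0$.
\end{theorem}

\subsection{The diagonal}

By Corollary~\ref{seed:algebra}, $\cA$ has an $H$-equivariant bimodule
resolution with terms $\cA\otimes W_j\otimes\cA$, where the $W_j$ are
finite-dimensional. By flatness it remains a resolution at $t=1$ and at
$t=\zeta$. At $t=1$, replace the term of degree $N$ by the cokernel of
$d_{N+1}$ and discard the higher terms. Since $X$ is smooth, this gives a
finite projective resolution $\cP(x,x')$ of the diagonal of $X$.

Choose $C_3\ge C_0^2$ bounding the $|f_a|$ on $X_1$. Fix
$r>\max(C_0,2|S|C_0C_3)$, and put
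\[
 D_c=\{r_c\le r\},\qquad\partial D_c=\{r_c=r\}.
\]
Let the variable $x$ act on $\cV_c^*$ over $D_c$. Let $x'$ either act on
$\cV_c$ over $D$ or range over the points of $X_1$.

\begin{lemma}\label{fm:boundary}
In both cases, $\cP$ is acyclic over $\partial D_c$.
\end{lemma}

\begin{proof}
Put $b_v=\phi_v^2f_v^{-1}$. The identity
$[b_v,g]=(\phi_vf_v^{-1})[g,f_v](\phi_vf_v^{-1})$ shows that $b_v$
asymptotically commutes with $\cO(X)$. Omitting transposes, we have
\[
 \sum_v(b_v\otimes1)(f_v\otimes1-1\otimes f_v)=1-\sum_vb_v\otimes f_v.
\]
On $\partial D_c$ the last sum has norm at most $|S|C_0C_3/r<\frac12$.
Inverting the right side gives~\eqref{fm:acyclic}.
\end{proof}

We denote the two resulting classes by
\[
 \delta\in K^0_{G\times G\times H}\bigl((D_c,\partial D_c)\times D\bigr),
 \qquad
 \lambda\in K^0_{G\times H}\bigl((D_c,\partial D_c)\times X_1\bigr).
\]
Extension by zero makes both compactly supported in the variable $y\in Y$
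of the first factor.

\begin{lemma}\label{fm:identity}
For $\eta\in K_G^*(Y)$, we have
$\bigl(\int_Y\eta\cdot\delta\bigr)^{G\times H}=\eta|_D$, where $G$ is the
first copy.
\end{lemma}

\begin{proof}
The bimodule resolution gives an actual complex of holomorphic bundles
$\cV_c^*\otimes W_\bullet\otimes\cV_c$ on $Y\times Y$. We first check that
its truncation represents $\delta$. At $t=1$ there are equivariant maps
$s_j$, for $j\ge N$, with $ds+sd=1$ in degrees above $N$. Lift them to
$\cA\otimes\cA^{\mathrm{op}}$. On $D_c\times D$, the operator $\chi=ds+sd$
is $1+o(1)$ in degrees $N+1$ and $N+2$, and it commutes with $d_{N+2}$. It
follows that $d_{N+1}\chi^{-1}s_N$ is an idempotent with the same image as
$d_{N+1}$. It differs by $o(1)$ from the lift of the classical idempotent.
So Lemma~\ref{fm:classes} applies.

The algebra $\cB$ is free over $\cU_\zeta$ on both sides. Hence
$(\cB\otimes W_\bullet\otimes\cB)^H$ resolves the bimodule
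$\cB\otimes_{\cB^G}\cB$. Since $\cB$ is a crossed product of $\cB^G$ by the
character group of $G$, the map $b\otimes b'\mapsto(b\,g(b'))_{g\in G}$
identifies this bimodule with the sum of the twists of $\cB$ by the elements
of $G$.

Now apply the Morita equivalence of Proposition~\ref{root:splitting}. The
$H$-invariant part of our complex resolves the sheaf induced to $G\times G$
from the structure sheaf of the diagonal of $Y$. The class of a finite
equivariant locally free resolution of a closed submanifold is its Thom
class; see~\cite{AH}, or use deformation to the normal cone. Thus $\delta^H$
is induced from the Thom class of the diagonal, which acts as the identity
by convolution.
\end{proof}

\begin{proposition}\label{fm:factorization}
For large $c$, we have $\delta=\int_W\pi^*\lambda\cdot[\kappa]$.
\end{proposition}

\begin{proof}
Let $W_1\subset W$ be a closed polydisk of radius greater than $C_0^2$,
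containing $\cN$ in its interior. Regard $\cV_c^*\boxtimes\cV_c$ on
$D_c\times W_1\times D$ as an asymptotic module over
$\cO(X\times W\times X)$. The family of complexes
\[
 \cP(x,x')\otimes\Kos(z-sx'),\qquad0\le s\le1,
\]
is acyclic over $\partial D_c$ and over $\partial W_1$. At $s=0$ its class is
$\delta$ times the Bott class of $W$. At $s=1$ it is acyclic outside the
interior of $\cN$. Hence
\[
 \delta=\int_W\bigl[\cP(x,x')\otimes\Kos(z-x')\bigr],
\]
with the class on the right taken over $(\cN,\partial\cN)$.

The zero section is open and closed in the inverse image of $X$ under
$E\to W$. Choose an invariant affine open set $E^\circ\subset E$ that
contains the zero section and misses the rest of this inverse image. After
shrinking the disk bundle, which does not change~\eqref{fm:transform}, we
may assume that $\cN\subset E^\circ$. On the affine variety
$X\times E^\circ\times X$, the two complexes
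\[
 \cP(x,x')\otimes\Kos(z-x'),\qquad\cP(x,\pi z)\otimes\Kos(z-x')
\]
are both projective resolutions of the submanifold $\{x=z=x'\}$, by
transversality. They are therefore equivariantly homotopy equivalent. By
Lemma~\ref{fm:classes} they have the same class. In the second complex the
two factors act on different bundles, so its class is
$\pi^*\lambda\cdot[\kappa]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fm:main}]
Given $\eta\in K^*_G(Y)$, put
$\xi=\bigl(\int_Y\eta\cdot\lambda\bigr)^G\in K_H^*(X_1)=K_H^*(X)$.
Lemma~\ref{fm:identity}, Proposition~\ref{fm:factorization}, and the
projection formula give
\[
 \eta|_D=\Bigl(\int_Y\int_W\eta\cdot\pi^*\lambda\cdot[\kappa]\Bigr)^{G\times H}
        =\Phi_c(\xi).
\]
Thus $\Phi_c$ is surjective in each degree. The dual seed satisfies the same
hypotheses, so there is also a surjection $K_G^i(Y)\to K_H^i(X)$. The
composite is a surjective endomorphism of a finitely generated abelian
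group, and is therefore injective. Hence $\Phi_c$ is injective.
\end{proof}

\section{Integral mirror symmetry}\label{app:section}

\begin{proof}[Proof of Theorem A]
For even $N$, combine Lemma~\ref{seed:mirror} with Theorem~\ref{fm:main}.
For odd $N$, append a zero row to $A$. This multiplies both $X(A)$ and
$\cM_A$ by $\Gm$, and $K^0(Z\times\Gm)\simeq K^0(Z)\oplus K^1(Z)$.
\end{proof}

Recall from~\cite{HS2} that a matrix is \emph{sub-peelable} if it is a
principal submatrix of one that can be emptied by mutations and by deleting
sinks or sources. Sink-recurrent matrices are sub-peelable.

\begin{corollary}\label{app:cases}
The conclusions of Theorem~A hold for every full-rank $A$ with sub-peelable
principal part. In particular, they hold for the following pairs:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the braid varieties of one positive braid for two Langlands dual
semisimple groups;
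\item the moduli spaces $\mathcal A^\times_{\mathrm{SL}_m}$ of decorated and
$\mathcal P_{\mathrm{PGL}_m}$ of pinned local systems on a connected
unpunctured surface with nonempty boundary. Here every boundary component
carries a marked point, and a disk carries at least three.
\end{enumerate}
\end{corollary}

\begin{proof}
Hu and Shende show that a sub-peelable matrix has a reddening sequence, and
that $X(A)$ and $\cM_A$ are then smooth~\cite{HS2}. They identify the pairs
in (1) and (2) as mirror pairs of this kind in \cite[\S1]{HS1} and
\cite[\S1]{HS2}, respectively.
\end{proof}

By~\cite{AS}, $K_G^*(Y)\otimes\C=\bigoplus_{g\in G}H^*(Y^g,\C)^G$. For even
$N$, Theorem~A therefore also matches the even and odd cohomology of $X(A)$
with those of the inertia stack of $\cM_A$. The next example shows that such
a comparison cannot hold degree by degree over $\Z$.

\begin{proposition}\label{app:example}
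Let $A=\bigl(\begin{smallmatrix}B\\I_n\end{smallmatrix}\bigr)$ with $B$
acyclic. Then
\begin{equation}\label{app:h2}
 H_2(X(A),\Z)\simeq\Z^{\binom n2}\oplus
 \langle a_1,\ldots,a_n\rangle/\langle b_{ij}a_j+b_{ji}a_i\rangle.
\end{equation}
In particular, for
\[
 B=\begin{pmatrix}0&1&0\\-2&0&2\\0&-1&0\end{pmatrix},
\]
the group $H^3(X(A),\Z)$ has torsion subgroup $\Z/2$, while $\cM_A$ is a
smooth affine variety with $H^3(\cM_A,\Z)$ torsion-free.
\end{proposition}

\begin{proof}
Let $e_i,e'_i$ be the mutable and frozen cocharacters of the initial torus.
Outside codimension two, the complement of this torus is a disjoint union
of smooth divisors. The $j$th divisor is $\mathbb A^1$ times a torus with
cocharacter lattice $m_j^\perp/\Z e_j$, and its meridian is $e_j$. The
meridians are independent, so the Gysin sequence gives
\[
 H_2(X(A),\Z)=\textstyle\bigwedge^2\Z^{2n}\Big/\sum_je_j\wedge m_j^\perp.
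\]
The lattice $m_j^\perp$ has a basis consisting of the $e'_i$ with $i\ne j$
and all the $e_i-b_{ij}e'_j$. Putting $a_j=e_j\wedge e_j'$
gives~\eqref{app:h2}.

Here the $m_j$ and the mutable coordinate vectors form a basis of $M$. So we
may take $L'=M^\vee$, and $\cM_A$ is the variety with principal coefficients
for $-B^{\mathsf T}$. In the example, the relations are $2a_1=a_2=2a_3$ for
$B$, and $a_1=2a_2=a_3$ for $-B^{\mathsf T}$. The universal coefficient
theorem completes the proof.
\end{proof}

For $B=\bigl(\begin{smallmatrix}0&b\\-b&0\end{smallmatrix}\bigr)$ with $b>0$,
formula~\eqref{app:h2} gives $\Z/b\subset H^3(X(A),\Z)$. This variety is
affine of dimension four, so the Atiyah--Hirzebruch spectral sequence embeds
$H^3$ in $K^1$. Thus Theorem~A concerns torsion of every order.

\appendix
\section{Quantum theta functions for skew-symmetrizable seeds}
\label{theta:section}

We prove Proposition~\ref{seed:basis}. The construction is modeled on the
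theta functions of~\cite{GHKK}, quantized for skew-symmetric seeds
in~\cite{DM}. The use of two extreme exponents follows Qin~\cite{Qin}. We
need the quantum statement for arbitrary symmetrizers, so we give a direct
proof. It uses the description of scattering diagrams by factorizations
in~\cite{KS}. We work over $R_0$, and all constructions commute with setting
$t=1$.

\subsection{Definition by factorizations}

Put $[k]=(t^k-t^{-k})/(t-t^{-1})$ and
$\{Z^p,Z^a\}=[\Lambda(p,a)]Z^{p+a}$. The series supported on
$\Sigma\setminus0$ form a pronilpotent Lie algebra. Its group acts on series
supported on finitely many translates of $\Sigma$. The element
\[
 \xi_i=\sum_{l\ge1}\frac{(-1)^l}{l\,[l\delta_i]}Z^{lm_i}
\]
acts by $\log\Pi_{i,j}$ on strings with $n_i=-j$, and by its negative on
strings with $n_i=j$. We thus write $\mu_i=\exp\xi_i$.

For $a\in V$, every group element factors uniquely as
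$g=g_a^-g_a^0g_a^+$. Here the superscript is the sign of $\Lambda(p,a)$ on
the exponents $p$ of the logarithm of that factor. Write $[Z^a]$ for
coefficient extraction, and put $\inc_p(g)=[Z^p]\log g^0_p$. This equals
$[Z^p]\log g$ plus a polynomial in lower coefficients. So there is a unique
$g$ with
\[
 \inc_p(g)=\xi(p):=[Z^p]\sum_i\xi_i\qquad(p\in\Sigma\setminus0).
\]
Define functionals
\[
 \ell_a(f)=[Z^a]\,(g_a^-)^{-1}f\qquad(a\in L).
\]
They are unitriangular with respect to the coefficients of $f$. Let
$\vartheta_b$ be the unique series supported on $b+\Sigma$ with
$\ell_a(\vartheta_b)=1$ for $a=b$, and $\ell_a(\vartheta_b)=0$ otherwise.

\subsection{Mutation}

Fix $k$, write $[x]_+=\max(x,0)$, and put
\[
 \tau(a)=a+n_k(a)m_k,\qquad\varphi^\pm(a)=a+[\pm n_k(a)]_+m_k.
\]
The mutated seed has $m'_k=-m_k$ and $m_i'=\varphi^+(m_i)$ for $i\ne k$, with
the same $\delta_i$. Primes refer to this seed.

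\begin{lemma}\label{theta:mutation}
On each $k$-string, both $\vartheta_b$ and $\mu_k^{-1}\vartheta_b$ have
finitely many terms, and $\mu_k^{-1}\vartheta_b=\vartheta'_{\varphi^+(b)}$.
If $f$ and $\mu_k^{-1}f$ are Laurent polynomials, then
$\ell_a(f)=\ell'_{\varphi^+(a)}(\mu_k^{-1}f)$.
\end{lemma}

\begin{proof}
Give $\sum l_im_i$ the degree $\sum_{i\ne k}l_i$. Consider series supported
on a translate of $\Sigma+\Z m_k$, with finitely many terms in each degree.
Call two such series $(f,f^*)$ a \emph{matched pair} if $f=\mu_kf^*$ on
every $k$-string. By~\eqref{seed:pi}, a matched pair may be prescribed
freely, and is determined, by the strings of $f$ with $n_k\ge0$ and the
strings of $f^*$ with $n_k<0$. Matched pairs are closed under brackets.

There is a unique matched pair $(\log h,\log h^*)$, in positive degrees,
such that for all $p$ of positive degree
\begin{equation}\label{theta:h}
 \inc_p(h)=\xi(p)\quad\text{if }n_k(p)\ge0,\qquad
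 \inc_p(h^*)=\xi(p)\quad\text{if }n_k(p)\le0.
\end{equation}
Indeed, these equations determine the freely prescribed strings by induction
on degree. In each degree, the lower terms contribute to only finitely many
exponents. When $n_k(p)=0$, the two equations agree: $\mu_k$ then preserves
the three factors at $p$ and is the identity on the string of $p$. The
induction also shows that both logarithms are supported on $\Sigma$.

The element $h\mu_k=\mu_kh^*$ has the following factors at $a$:
\[
 (h_a^-,\ h_a^0,\ h_a^+\mu_k),\qquad
 (h_a^-,\ h_a^0\mu_k,\ h_a^{*+}),\qquad
 (\mu_kh_a^{*-},\ h_a^{*0},\ h_a^{*+}),
\]
according as $n_k(a)$ is positive, zero, or negative. The map $[Z^p]\log$ is
additive on middle factors at $p$, since $p_1+p_2=p$ and $\Lambda(p_1,p)=0$
imply $\{Z^{p_1},Z^{p_2}\}=0$. Hence $h\mu_k$ satisfies the equations defining
$g$, and $g=h\mu_k$. For a matched pair supported on translates of $\Sigma$,
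we obtain
\begin{equation}\label{theta:ell}
 \ell_a(f)=[Z^a](h_a^-)^{-1}f\quad\text{if }n_k(a)\ge0,\qquad
 \ell_a(f)=[Z^a](h_a^{*-})^{-1}f^*\quad\text{if }n_k(a)\le0.
\end{equation}
The right sides make sense for every matched pair. The same induction gives
a unique matched pair for which they equal $1$ at $a=b$ and $0$ elsewhere.
It is supported on $b+\Sigma$, so it is
$(\vartheta_b,\mu_k^{-1}\vartheta_b)$.

The polynomials~\eqref{seed:pi} are palindromic, which gives
$\mu_k\mu_k'=\tau^{-1}$. Thus $(f,f^*)\mapsto(f^*,\tau f)$ carries matched
pairs for our seed to matched pairs for the mutated seed. The map $\tau$ is
symplectic, $n'_k=-n_k$, and $\xi'(\varphi^+p)=\xi(p)$ in positive degree.
So this operation carries~\eqref{theta:h} and~\eqref{theta:ell} to their
primed versions, with indices transformed by $\varphi^+$. Uniqueness proves
the lemma.
\end{proof}

Composing with $\tau^{-1}$ gives a second form of mutation. In it,
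$\varphi^+$ and $\mu_k^{-1}$ are replaced by $\varphi^-$ and $\mu_k'$. In the
form with sign $\pm$, each string is multiplied by a power series in
$\mathsf y_k^{\pm1}$ with constant term $1$.

\subsection{Reddening sequences}

\begin{proof}[Proof of Proposition~\ref{seed:basis}]
The seed $(-m_i,-m_i^\vee)$ also has exchange matrix $B$. Mutate it along a
reddening sequence. Each $c$-vector has a sign \cite[Corollary~5.5]{GHKK},
and at each step we use the form of mutation with that sign. The $c$-vector
recursion shows that the exchange vectors at each stage are
$-\sum_ic_{ij}m_i$.

The final $c$-matrix is nonpositive, and its inverse has sign-coherent
columns~\cite{NZ}. It is therefore the negative of a permutation matrix.
The vectors $m_j^\vee$ remain a basis of one fixed lattice throughout. So the
final seed is our original seed, up to relabeling.

Let $\psi$ be the inverse of the composite of the maps $\varphi^\pm$. Each
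step multiplies strings by a series with constant term $1$ and exponents in
$-\Sigma$. By Lemma~\ref{theta:mutation}, $\vartheta_a$ is therefore
supported on
\[
 (a+\Sigma)\cap(\psi(a)-\Sigma).
\]
This set is finite. Applying the lemma for every $k$ now gives
$\vartheta_a\in\cU_{R_0}$. Put $P=\Delta\cap\psi^{-1}(\Delta)$. Since $\Delta$
is a cube in coordinates extending the $m_i$, we have $\vartheta_a\in F_k$
for $a\in kP$.

Now let $f\in F_k\cO(X)$. It is a Laurent polynomial in every seed.
Transporting it back along the sequence gives a polynomial supported on
$k\Delta-\Sigma$. If $\ell_a(f)\ne0$, Lemma~\ref{theta:mutation} then gives
$a\in k\Delta+\Sigma$ and $\psi(a)\in k\Delta-\Sigma$. Together with
$\psi(a)\in a+\Sigma$, this implies $a\in kP$. Hence
$f=\sum_{a\in kP}\ell_a(f)\vartheta_a$, which proves the basis assertion at
$t=1$. The module $F_k\cU_{R_0}$ is saturated in $F_k\cT_{R_0}$, so its
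reduction embeds in $F_k\cO(X)$. Nakayama's lemma gives the assertion over
$R_0$.

The set $P$ is a neighborhood of $0$ and a finite union of rational
polytopes. Taking the lowest term of a product shows that
$\{(a,k):a\in kP\cap L\}$ is closed under addition. Hence $P$ is convex.

Finally, $\Lambda(m_k^\vee,a)m_k=\Lambda(m_k,a)m_k^\vee$. The maps
$\varphi^\pm$ are thus the same for a seed and its dual, and mutation
commutes with duality. So the same sequence is reddening for the dual seed,
and it gives the same $\psi$ and $P$.
\end{proof}

\end{document}
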